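\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tw}{\circledast}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}

\begin{document}

\title[Symmetry of twisted Orlicz algebras]
{Symmetry of twisted Orlicz algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compactly generated group of polynomial growth, and let $\tw$ be the convolution on $G$ twisted by a $\T$-valued 2-cocycle. \"Oztop and Samei proved that, for every Young function $\Phi$ and for two families of subexponential weights $\om$, the weighted Orlicz space $(L^\Phi_\om(G),\tw)$ is a symmetric Banach $*$-algebra. Their argument depends on Losert's theorem that $L^1(G)$ is symmetric. We give a short, self-contained proof based on one inequality for the weight of a product of $n$ elements. It uses no structure theory, and polynomial growth enters only as an upper bound for the measure of balls.
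\end{abstract}

\maketitle

A Banach $*$-algebra is called {\it symmetric} if each element of the form $a^*a$ has its spectrum in $[0,\infty)$. For convolution algebras, this is a noncommutative form of Wiener's lemma on absolutely convergent Fourier series. When $G$ is compactly generated and has polynomial growth, T.~Pytlik proved the symmetry of $L^1_\om(G)$ for polynomial weights of positive order \cite{P2}. The symmetry of $L^1(G)$ itself lies much deeper. V.~Losert \cite{Los} derived it from his structure theory for these groups, which builds on Gromov's theorem. Starting from this result, it was shown in \cite{FGLLM} and \cite{FGL} that $L^1_\om(G)$ is symmetric for every symmetric submultiplicative weight with $\om(s^n)^{1/n}\to1$ for all $s\in G$.

Yu.~N.~Kuznetsova and C.~Molitor-Braun \cite{KM} took up the same question for weighted $L^p$-algebras. They treated abelian groups and polynomial weights, and left open the case of subexponential weights on non-abelian groups. S.~\"Oztop and E.~Samei settled this case for the weights
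$$\sg_{\alpha,C}=e^{C\tau^\alpha}\quad\text{and}\quad
\rho_{\gamma,C}=e^{C\tau/(\ln(1+\tau))^\gamma}\qquad(0<\alpha<1,\ \gamma>0,\ C>0),$$
where $\tau$ is the word length. Their main theorem \cite[Theorem 5.8]{OS} says that, for these weights, every weighted Orlicz space $L^\Phi_\om(G)$ is a symmetric Banach $*$-algebra under twisted convolution. To prove it, they show that the quotient of $\om$ by a polynomial weight is again a weight, using \cite{LSS} for the first family and a second derivative computation for the other. This makes $L^\Phi_\om(G)$ a differential subalgebra of a twisted weighted $L^1$-algebra. That algebra is embedded in an untwisted one over a central extension of $G$, to which \cite{FGL}, and hence Losert's theorem, is applied.

Parts of this result have since been approached more directly. For weights given by concave functions of $\tau$, a quicker proof of the algebra property appears in \cite{OSS}. Samei and V.~Shepelska \cite{SS} compare the untwisted algebras $L^p_\om(G)\cap L^2(G)$ with $B(L^2(G))$ through a modified differential norm; as they point out, their method does not reach $\rho_{\gamma,C}$. F.~Flores \cite{F} extends Pytlik's theorem on polynomial weights to Fell bundles, and L.~Chen and Q.~Wang \cite{CW} determine the spectra of the elements of $C_c(G)$ in $L^1_{\sg_{\alpha,C}}(G)$.

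Our aim is to prove the whole of \cite[Theorem 5.8]{OS} from textbook facts; it is Theorem \ref{T:main} below. The main observation is that, in estimating $\om(s_1\cdots s_n)$, only the longest factor has to carry the weight $\om$. Each of the others can be given a function $v_N$ which decreases to $1$ as $N\to\infty$, at the cost of a constant that does not depend on $n$ (Lemma \ref{L:product}). Taking $n=2$ gives the algebra property. Letting $n\to\infty$ and then $N\to\infty$ bounds the spectral radius by the unweighted $L^1$-norm (Section \ref{S:algebra}). The Cauchy--Schwarz inequality then replaces the $L^1$-norm by the operator norm on $L^2(G)$, and symmetry follows (Section \ref{S:symmetry}). None of the results quoted above is used.

Several ingredients have earlier sources. Our estimate for two factors is a variant of \cite[Theorem 3.3]{OS} and \cite[Theorem 2.2]{OSS}. Auxiliary weights decreasing to $1$ were used to compare spectral radii by K.~Gr\"ochenig and M.~Leinert \cite{GL}. Section \ref{S:symmetry} adapts the method of A.~Hulanicki \cite{Hul} and Pytlik \cite{P1,P2}. What we add is the $n$-fold inequality, which makes this classical method work for subexponential weights and arbitrary Orlicz norms.

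As in \cite{OS}, the multiplication of a Banach algebra is only required to be bounded. Passing to an equivalent submultiplicative norm does not affect spectra or the formula $r_A(a)=\lim_n\|a^n\|_A^{1/n}$ for the spectral radius.

\section{Preliminaries}

In the first three sections, $G$ is a $\sigma$-compact unimodular locally compact group. Its Haar measure is written $\lambda$ or $ds$.

\subsection{Orlicz spaces}

We fix a Young function $\Phi$ under the standing assumptions of \cite{OS}: it is finite, continuous and convex on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi>0$ on $(0,\infty)$. The complementary function $\Psi(y)=\sup_{x\geq0}(xy-\Phi(x))$ may take the value $\infty$. No $\Delta_2$-condition is imposed, and $\Phi(x)=x$ is allowed. The Orlicz space $L^\Phi(G)$ is the Banach space of measurable functions for which the Luxemburg norm
$$\|f\|_\Phi=\inf\Big\{k>0:\int_G\Phi(|f(s)|/k)\,ds\leq1\Big\}$$
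is finite, and $L^\Psi(G)$ is defined likewise. This norm is monotone in $|f|$, is equivalent to the Orlicz norm, and satisfies H\"older's inequality
\begin{equation}\label{Eq:Holder}
\|fg\|_1\leq2\|f\|_\Phi\|g\|_\Psi
\end{equation}
(see \cite[Chapter 3]{rao}). We need two more standard facts. The first is
\begin{equation}\label{Eq:inclusion}
L^1(G)\cap L^\infty(G)\subseteq L^\Psi(G).
\end{equation}
Indeed, with $c=\Phi(1)>0$ we have $\Phi(x)\geq cx$ for $x\geq1$. Hence $\Psi(c)\leq c$, and so $\Psi(y)\leq y$ on $[0,c]$ by convexity. The second is
\begin{equation}\label{Eq:Young}
\|f*g\|_\Phi\leq\|f\|_1\|g\|_\Phi\quad\text{and}\quad\|g*f\|_\Phi\leq\|f\|_1\|g\|_\Phi.
\end{equation}
For this, assume $f,g\geq0$ and $\|f\|_1=1$. Then $f*g$ and $g*f$ are averages of left and right translates of $g$. By Jensen's inequality and the two-sided invariance of $\lambda$, both $\int\Phi(f*g/k)$ and $\int\Phi(g*f/k)$ are at most $\int\Phi(g/k)$ for every $k>0$.

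\subsection{Twisted group algebras}

We also fix a normalized 2-cocycle, that is, a Borel map $\Om:G\times G\to\T$ with
$$\Om(r,s)\Om(rs,t)=\Om(s,t)\Om(r,st),\qquad\Om(s,e)=\Om(e,s)=1\qquad(r,s,t\in G).$$
Under the operations
$$(f\tw g)(t)=\int_Gf(s)g(s^{-1}t)\Om(s,s^{-1}t)\,ds,\qquad
f^*(s)=\overline{f(s^{-1})\Om(s,s^{-1})},$$
$L^1(G)$ is a Banach $*$-algebra, and $\pi(f)\xi=f\tw\xi$ defines a contractive $*$-representation of it on $L^2(G)$ (see \cite{EL}). Powers $f^n$ are always taken with respect to $\tw$. Since $|f\tw g|\leq|f|*|g|$, the inequalities \eqref{Eq:Young} hold for $\tw$ as well.

\section{Twisted Orlicz algebras}\label{S:algebra}

By a {\it weight} we mean a Borel function $\om:G\to[1,\infty)$ with $\om(s^{-1})=\om(s)$. The Banach space $L^\Phi_\om(G)$ consists of all $f$ with $f\om\in L^\Phi(G)$, and its norm is $\|f\|_{\Phi,\om}=\|f\om\|_\Phi$.

\begin{defn}\label{D:admissible}
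A weight $\om$ is {\bf $\Psi$-admissible} if there are constants $\kappa\geq0$ and $K_N>0$, and a sequence of Borel functions $v_N$ decreasing pointwise to $1$, such that $v_N/\om\in L^\Psi(G)$ and
\begin{equation}\label{Eq:admissible}
\om(s_1\cdots s_n)\leq K_N\,n^\kappa\sum_{j=1}^n\om(s_j)\prod_{i\neq j}v_N(s_i)
\end{equation}
for all $N$, all $n\in\N$ and all $s_1,\dots,s_n\in G$.
\end{defn}

The functions $v_N$ need not be submultiplicative. For subexponential weights we will have $\kappa=0$; the factor $n^\kappa$ lets us include polynomial weights.

\begin{thm}\label{T:algebra}
Let $\om$ be a $\Psi$-admissible weight. Then $A=(L^\Phi_\om(G),\tw)$ is a Banach $*$-algebra, continuously included in $L^1(G)$, and
\begin{equation}\label{Eq:radius-L1}
r_A(f)\leq\|f\|_1\qquad(f\in A).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{Eq:Holder}, every $f\in A$ satisfies
\begin{equation}\label{Eq:embedding}
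\|f\|_1\leq\|fv_N\|_1\leq2\|v_N/\om\|_\Psi\|f\|_{\Phi,\om}.
\end{equation}
Let $f_1,\dots,f_n\in A$. The value of $|f_1|*\cdots*|f_n|$ at $t$ is an integral of $\prod_i|f_i(s_i)|$ over the factorizations $t=s_1\cdots s_n$. Thus \eqref{Eq:admissible} gives
$$\om\,|f_1\tw\cdots\tw f_n|\leq K_Nn^\kappa\sum_{j=1}^n|f_1v_N|*\cdots*|f_j\om|*\cdots*|f_nv_N|,$$
where the $j$th term has $\om$ in the $j$th place and $v_N$ in all the others. By \eqref{Eq:Young},
\begin{equation}\label{Eq:n-fold}
\|f_1\tw\cdots\tw f_n\|_{\Phi,\om}\leq K_Nn^\kappa\sum_{j=1}^n\|f_j\|_{\Phi,\om}\prod_{i\neq j}\|f_iv_N\|_1.
\end{equation}
The case $n=2$, combined with \eqref{Eq:embedding}, shows that $A$ is a Banach algebra. The involution is isometric because $\om$ and $\lambda$ are invariant under inversion.

Now take $f_1=\cdots=f_n=f$ in \eqref{Eq:n-fold} to get
$$\|f^n\|_{\Phi,\om}\leq K_Nn^{\kappa+1}\|f\|_{\Phi,\om}\|fv_N\|_1^{n-1}.$$
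Hence $r_A(f)\leq\|fv_N\|_1$ for every $N$. By dominated convergence, the right side tends to $\|f\|_1$.
\end{proof}

\section{Symmetry}\label{S:symmetry}

We next replace $\|f\|_1$ in \eqref{Eq:radius-L1} by $\|\pi(f)\|$. An element of $L^\Phi_\om(G)$ need not be square integrable, so we first split off a part of small $L^1$-norm.

\begin{thm}\label{T:symmetry}
Let $\om$ be a $\Psi$-admissible weight, and let $A=(L^\Phi_\om(G),\tw)$. Suppose that there is a weight $\nu$ such that $\nu/\om\in L^\Psi(G)$ and $\int_G\nu(s)^{-p}ds<\infty$ for some $0<p<\infty$. Then:\\
$(i)$ $r_A(f)\leq\|\pi(f)\|$ for every $f\in A$;\\
$(ii)$ $A$ is symmetric.
\end{thm}

\begin{proof}
(i) Put $r=r_A(f)$, which we may assume to be positive, and fix $b>\|\pi(f)\|$. Since $L^1(G)\cap L^2(G)$ is dense in $L^1(G)$, we can write $f=g+h$ with $g\in L^1(G)\cap L^2(G)$ and $\|h\|_1\leq b$. In $L^1(G)$ we have the telescoping identity
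$$f^n-h^n=\sum_{k=0}^{n-1}f^k\tw g\tw h^{n-1-k},$$
in which zeroth powers are omitted. Left multiplication by $f$ and right multiplication by $h$ both have norm at most $b$ on $L^2(G)$. Therefore
$$\|f^n-h^n\|_2\leq nb^{n-1}\|g\|_2.$$
For $R>0$, the set $E=\{\nu\leq R\}$ has measure at most $R^p\int\nu^{-p}$. We apply \eqref{Eq:radius-L1} to $f^n$, and then use the Cauchy--Schwarz inequality on $E$ and \eqref{Eq:Holder} off $E$:
\begin{align*}
r^n\leq\|f^n\|_1
&\leq\|h^n\|_1+\int_E|f^n-h^n|\,ds+R^{-1}\int_{G\setminus E}|f^n|\,\nu\,ds\\
&\leq b^n+MR^{p/2}nb^{n-1}+MR^{-1}\|f^n\|_{\Phi,\om},
\end{align*}
where $M$ is independent of $n$ and $R$. Choose $R=q^n$ with $q>1$, take $n$th roots, and let $n\to\infty$. We obtain
$$r\leq\max\{q^{p/2}b,\ r/q\}.$$
As $r/q<r$, this forces $r\leq q^{p/2}b$. It remains to let $q\to1$ and $b\to\|\pi(f)\|$.

(ii) This step is a form of Hulanicki's lemma, which we prove directly. Let $f\in A$, and let $z$ belong to the spectrum of $a=f^*\tw f$ in $A$. For $c\in\C$ with $\operatorname{Re}c\leq0$, the entire function $F(w)=we^{cw}$ vanishes at $0$. Hence $F(a)\in A$, and $F(z)$ lies in the spectrum of $F(a)$. Since $\pi$ is continuous on $A$ and $\pi(a)$ is a positive operator, (i) gives
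$$|ze^{cz}|\leq r_A(F(a))\leq\|F(\pi(a))\|\leq\|\pi(a)\|.$$
Letting $c$ run over $i\R$ shows that $z$ is real. Letting $c\to-\infty$ along $\R$ then shows that $z\geq0$.
\end{proof}

\section{Groups with polynomial growth}

\subsection{Length functions}

From now on, $G$ is a locally compact group generated by a compact symmetric neighborhood $U$ of $e$, and its left Haar measure satisfies $\lambda(U^n)=O(n^d)$ for some $d\geq0$. Such a group is $\sigma$-compact. It is also unimodular: for $s\in U$, the modular function satisfies $\Delta(s)^n\lambda(U)=\lambda(Us^n)\leq\lambda(U^{n+1})$, so that $\Delta\leq1$ on $U=U^{-1}$. The preceding sections therefore apply.

The length function
$$\tau(s)=\min\{n\geq0:s\in U^n\},\qquad U^0=\{e\},$$
satisfies $\tau(st)\leq\tau(s)+\tau(t)$ and $\tau(s^{-1})=\tau(s)$. Splitting $G$ into the sets where $2^k\leq1+\tau<2^{k+1}$, we find that
\begin{equation}\label{Eq:integrable}
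\int_G(1+\tau(s))^{-p}\,ds\leq\sum_{k=0}^\infty2^{-kp}\lambda\big(U^{2^{k+1}}\big)<\infty\qquad(p>d).
\end{equation}

\subsection{Subexponential weights}

The following lemma supplies the inequality \eqref{Eq:admissible}. It rests on the fact that every factor of a product, apart from a longest one, accounts for at most half of the sum of the lengths.

\begin{lem}\label{L:product}
Let $\eta:(0,\infty)\to(0,\infty)$ be decreasing, and put $\varphi(x)=x\eta(x)$ and $\varphi(0)=0$. Suppose that $\varphi$ is eventually increasing and tends to $\infty$. Define
$$\om(s)=e^{\varphi(\tau(s))},\qquad v_N(s)=e^{\tau(s)\,\eta(N+2\tau(s))}\qquad(s\in G).$$
Then there is $N_0\in\N$ such that, for all integers $N\geq N_0$, $n\geq1$ and all $s_1,\dots,s_n\in G$,
$$\om(s_1\cdots s_n)\leq e^{\varphi(N)}\,\om(s_j)\prod_{i\neq j}v_N(s_i),$$
where $j$ is any index for which $\tau(s_j)$ is largest.
\end{lem}

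\begin{proof}
By the hypothesis on $\varphi$, there is $N_0$ such that $\varphi(k)\leq\varphi(L)$ for all integers $0\leq k\leq L$ with $L\geq N_0$. Put $m_i=\tau(s_i)$ and $L=N+m_1+\cdots+m_n$. Then $L\geq N$, $L\geq m_j$, and $L\geq N+2m_i$ for $i\neq j$. Since $\tau(s_1\cdots s_n)\leq L$ and $\eta$ is decreasing,
\begin{align*}
\ln\om(s_1\cdots s_n)\leq\varphi(L)
&=N\eta(L)+m_j\eta(L)+\sum_{i\neq j}m_i\eta(L)\\
&\leq\varphi(N)+\varphi(m_j)+\sum_{i\neq j}m_i\eta(N+2m_i).\qedhere
\end{align*}
\end{proof}

We can now prove the theorem of \"Oztop and Samei. Both weights are understood to equal $1$ at $e$.

\begin{thm}\label{T:main}
Let $G$ be a compactly generated group of polynomial growth, let $\tw$ be the twisted convolution given by a 2-cocycle $\Om:G\times G\to\T$, let $\Phi$ be a Young function, and let $C>0$. Then $(L^\Phi_\om(G),\tw)$ is a symmetric Banach $*$-algebra in each of the following cases:\\
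$(i)$ $\om=\sg_{\alpha,C}=e^{C\tau^\alpha}$ with $0<\alpha<1$;\\
$(ii)$ $\om=\rho_{\gamma,C}=e^{C\tau/(\ln(1+\tau))^\gamma}$ with $\gamma>0$.
\end{thm}

\begin{proof}
Take $\eta(x)=Cx^{\alpha-1}$ in case (i) and $\eta(x)=C(\ln(1+x))^{-\gamma}$ in case (ii). In both cases $\eta$ decreases to $0$, while $\varphi(x)=x\eta(x)$ tends to $\infty$ and is eventually increasing. For the last claim in case (ii), note that
$$\frac{\varphi'(x)}{\varphi(x)}=\frac1x-\frac{\gamma}{(1+x)\ln(1+x)}>0\quad\text{once }\ln(1+x)\geq\gamma.$$
So the functions $v_N$ $(N\geq N_0)$ of Lemma \ref{L:product} decrease pointwise to $1$ and satisfy \eqref{Eq:admissible}, with $K_N=e^{\varphi(N)}$ and $\kappa=0$. Moreover, for $s\neq e$,
$$\frac{v_N(s)}{\om(s)}\leq e^{-D(\tau(s))},\qquad\text{where }D(x)=x\big(\eta(x)-\eta(2x)\big).$$
In case (i), $D(x)=C(1-2^{\alpha-1})x^\alpha$. In case (ii), the mean value theorem gives
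$$D(x)\geq x^2|\eta'(2x)|=\frac{C\gamma x^2}{(1+2x)(\ln(1+2x))^{\gamma+1}}.$$
In either case, $e^{-D(x)}$ decays faster than every power of $1/x$.

Put $\nu=1+\tau$. By \eqref{Eq:integrable}, $\nu v_N/\om$ belongs to $L^1(G)\cap L^\infty(G)$, and hence to $L^\Psi(G)$ by \eqref{Eq:inclusion}. So do the smaller functions $v_N/\om$ and $\nu/\om$. In particular, $\om$ is $\Psi$-admissible. Since $\nu^{-d-1}$ is integrable, Theorems \ref{T:algebra} and \ref{T:symmetry} complete the proof.
\end{proof}

\subsection{Polynomial weights and further remarks}

The same two theorems also recover \cite[Corollary 5.3]{OS}.

\begin{cor}
Let $G$, $\tw$ and $\Phi$ be as in Theorem \ref{T:main}, and let $l\geq1$ be such that $\Psi(y)=O(y^l)$ as $y\to0^+$. If $\om=(1+\tau)^\beta$ with $\beta>d/l$, then $(L^\Phi_\om(G),\tw)$ is a symmetric Banach $*$-algebra.
\end{cor}

\begin{proof}
Since $\om(s_1\cdots s_n)\leq n^\beta\max_j\om(s_j)$, the inequality \eqref{Eq:admissible} holds with $v_N=1$, $K_N=1$ and $\kappa=\beta$. Choose $\delta>0$ with $l(\beta-\delta)>d$, and put $\nu=(1+\tau)^\delta$. For small $\varepsilon>0$, the function $\Psi(\varepsilon\nu/\om)$ is dominated by a multiple of $(1+\tau)^{-l(\beta-\delta)}$. By \eqref{Eq:integrable}, $\nu/\om$ and $1/\om$ therefore lie in $L^\Psi(G)$, and $\nu^{-p}$ is integrable for $p>d/\delta$. Now apply Theorems \ref{T:algebra} and \ref{T:symmetry}.
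\end{proof}

\begin{rem}
(i) Theorem \ref{T:main} remains true if we only assume that $\lambda(U^n)=O(e^{n^\theta})$, where $0<\theta<\alpha$ in case (i) and $0<\theta<1$ in case (ii). Unimodularity follows as before. Choose $\theta'>\theta$ in the same range, and take $\nu=\exp(\tau^{\theta'})$ in the last paragraph of the proof. Then $1/\nu\in L^1(G)\cap L^\infty(G)$, and $\nu v_N/\om$ is dominated by a multiple of $1/\nu$ because $D(x)\geq2x^{\theta'}$ for large $x$. By contrast, according to T.~Omland \cite{Om}, $\ell^1(G)$ is symmetric for a finitely generated group $G$ only when $G$ is virtually nilpotent.

(ii) The statements \cite[Theorems 5.1 and 5.2]{OS} allow $\om=1$, and so they contain Losert's theorem as a special case. We neither use nor reprove them. For $L^1(G)$ with $G$ noncompact, the weight $\nu$ required in Theorem \ref{T:symmetry} does not exist.
\end{rem}

\begin{thebibliography}{99}

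\bibitem{CW} L. Chen and Q. Wang, {\it Spectral invariance and Gevrey regularity for groups with strongly subexponential growth}, preprint (2026), arXiv:2607.03074.

\bibitem{EL} C. M. Edwards and J. T. Lewis, {\it Twisted group algebras I}, Comm. Math. Phys. 13 (1969), 119--130.

\bibitem{FGL} G. Fendler, K. Gr\"ochenig and M. Leinert, {\it Symmetry of weighted $L^1$-algebras and the GRS-condition}, Bull. London Math. Soc. 38 (2006), 625--635.

\bibitem{FGLLM} G. Fendler, K. Gr\"ochenig, M. Leinert, J. Ludwig and C. Molitor-Braun, {\it Weighted group algebras on groups of polynomial growth}, Math. Z. 245 (2003), 791--821.

\bibitem{F} F. I. Flores, {\it Polynomial growth and functional calculus in algebras of integrable cross-sections}, arXiv:2401.09730.

\bibitem{GL} K. Gr\"ochenig and M. Leinert, {\it Symmetry and inverse-closedness of matrix algebras and functional calculus for infinite matrices}, Trans. Amer. Math. Soc. 358 (2006), 2695--2711.

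\bibitem{KM} Yu. N. Kuznetsova and C. Molitor-Braun, {\it Harmonic analysis of weighted $L^p$-algebras}, Expo. Math. 30 (2012), 124--153.

\bibitem{LSS} H. H. Lee, E. Samei and N. Spronk, {\it Some weighted group algebras are operator algebras}, Proc. Edinb. Math. Soc. 58 (2015), 499--519.

\bibitem{Los} V. Losert, {\it On the structure of groups with polynomial growth II}, J. London Math. Soc. 63 (2001), 640--654.

\bibitem{Om} T. Omland, {\it Discrete hermitian groups are FC-hypercentral}, preprint (2026), arXiv:2610.40226.

\bibitem{OS} S. \"Oztop and E. Samei, {\it Twisted Orlicz algebras, I}, Studia Math. 236 (2017), 271--296; arXiv:1711.06755.

\bibitem{OSS} S. \"Oztop, E. Samei and V. Shepelska, {\it Twisted Orlicz algebras and complete isomorphism to operator algebras}, arXiv:1805.02503.

\bibitem{P1} T. Pytlik, {\it On the spectral radius of elements in group algebras}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 21 (1973), 899--902.

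\bibitem{P2} T. Pytlik, {\it Symbolic calculus on weighted group algebras}, Studia Math. 73 (1982), 169--176.

\bibitem{rao} M. M. Rao and Z. D. Ren, {\it Theory of Orlicz Spaces}, Marcel Dekker, New York, 1991.

\bibitem{SS} E. Samei and V. Shepelska, {\it Norm-controlled inversion in weighted convolution algebras}, arXiv:1809.04097.

\end{thebibliography}

\end{document}
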